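\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\disk}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sd}{\mathcal S_d}
\newcommand{\Pd}{\mathcal P_d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Optimal Global Speed of Newton's Method]{On the Optimal Global Speed of Newton's Method for Complex Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the worst-case speed of Newton's method, started on the known universal grid, for polynomials of degree $d$ with all roots in the unit disk. For every root $\alpha$ of every such polynomial, some grid point has an orbit with $|z_n-\alpha|\le C(1-1/d)^n$ for all $n$, where $C$ is an absolute constant. Up to the value of $C$, no polynomial is thus slower than $z^d$.

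It follows that $d$ suitable grid points find all roots with precision $\eps$ in a total of $d^2|\log\eps|+O(d^2)$ iterations, where the previous bound was $O(d^4\log^2d+d^3\log^2d\,|\log\eps|)$. For random roots the expected total is $O(d^2)+d\log_2|\log\eps|$, which removes the factor $\log^4d$ from the best previous estimate. The terms $d^2|\log\eps|$ and $O(d^2)$ are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Close to a simple root of a polynomial $p$, the Newton map $N_p(z)=z-p(z)/p'(z)$ converges quadratically. To use it as a global root finder, one must know where to start and how long to iterate.

Let $\Pd$ be the set of monic polynomials of degree $d\ge2$ with all roots in the open unit disk $\disk$. Hubbard, Schleicher and Sutherland \cite{HSS} answered the first question: a set of $O(d\log^2d)$ points, independent of $p\in\Pd$, meets the immediate basin of every root. For the second question, Schleicher \cite{S2} studied a similar grid $\Sd$ of $3.33\,d\log^2d\,(1+o(1))$ points (Definition~\ref{Def:Grid}). He proved that $d$ of its points come $\eps$-close to the $d$ roots in a total of
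\[
O\left(d^4\log^2d+d^3\log^2d\,|\log\eps|\right)
\]
iterations. If the roots have mutual distances at least $\delta$, his bound is
\[
O\left(d^3\log^2d\,(\log d+|\log\delta|)+d\log|\log\eps|\right).
\]
For independent uniformly distributed roots, Bilarev, Aspenberg and Schleicher \cite{BAS} obtained $O(d^2\log^4d+d\log|\log\eps|)$ with probability at least $1-2/d$. To our knowledge these are the best bounds so far.

Three difficulties stand in the way of a sharp estimate:
\begin{itemize}
\item near the zeros of $p'$, a Newton step may increase $|p|$, and an orbit may return there many times;
\item an orbit may pass very close to other roots before it converges to its own;
\item a basin may reach $\infty$ only through thin channels, which costs powers of $\log d$ in area estimates.
\end{itemize}
We show that together they delay a well chosen orbit by only $O(d)$ iterations.

\begin{theorem}[Optimal Newton efficiency]\label{Thm:Main}
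There is an absolute constant $C$ with the following property. For every $d\ge2$, every $p\in\Pd$ and every root $\alpha$ of $p$, there is a point $z_0\in\Sd$ whose orbit $z_n=N_p^{\circ n}(z_0)$ satisfies
\begin{equation}\label{Eq:Linear}
|z_n-\alpha|\le C\left(1-\frac1d\right)^n\qquad\text{for all }n\ge0 .
\end{equation}
If $\alpha$ is simple and $\delta_\alpha$ is its distance to the nearest other root, then for $0<\eps\le1/2$ the same orbit satisfies $|z_n-\alpha|<\eps$ for all
\begin{equation}\label{Eq:Quadratic}
n\ge\log\frac1{|p'(\alpha)|\sqrt{\delta_\alpha}}+Cd+\log_2|\log\eps| .
\end{equation}
\end{theorem}

For $p(z)=z^d$ we have $z_n=(1-1/d)^nz_0$, so in \eqref{Eq:Linear} only the value of $C$ can be improved. Let $n_\alpha$ be the least integer such that the orbit in Theorem~\ref{Thm:Main} satisfies $|z_n-\alpha|<\eps$ for all $n\ge n_\alpha$. Sums over $\alpha$ are taken with multiplicity.

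\begin{corollary}[Number of iterations]\label{Cor:Main}
Let $0<\eps\le1/2$.
\begin{itemize}
\item \textbf{Worst-case complexity:} every root has $n_\alpha\le d|\log\eps|+O(d)$, so
\[
\sum_\alpha n_\alpha\le d^2|\log\eps|+O(d^2).
\]
\item \textbf{Separated roots:} if all roots are simple with mutual distances at least $\delta$, then every root has
\[
n_\alpha\le d\log\frac1{\delta\sqrt d}+O(d)+\log_2|\log\eps| .
\]
\item \textbf{Average complexity:} if the roots are independent and uniform in $\disk$, or if the coefficient vector is uniformly distributed over $\Pd$, then the expectation of $\sum_\alpha n_\alpha$ is at most
\[
O(d^2)+d\log_2|\log\eps| .
\]
In the first model, with probability at least $1-e^{-d}$ all roots have $n_\alpha\le O(d)+\log_2|\log\eps|$.
\end{itemize}
\end{corollary}

Section~\ref{Sec:General} gives lower bounds that match the terms $d|\log\eps|$, $d\log(1/\delta\sqrt d)$ and $O(d)$.

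One does not know in advance which grid points are the good ones, so it matters that these bounds hold for each root separately. Iterating \emph{all} points of $\Sd$ produces an $\eps$-approximation to every root in $O(d^2\log^2d\,|\log\eps|)$ Newton steps. Bollob\'as, Lackmann and Schleicher \cite{BLS} showed that a smaller random set meets all immediate basins. Their construction is compatible with the optimal speed.

\begin{theorem}[Probabilistic starting points]\label{Thm:Random}
For each $d$ there is a random set of $O(d(\log\log3d)^2)$ points such that, for every $p\in\Pd$, with probability at least $1-1/d$ it contains for each root a point $z_0$ as in Theorem~\ref{Thm:Main}.
\end{theorem}

Our constants are effective but large, and we do not compute them. We also do not reduce the number of starting points.

\medskip\noindent\emph{Related work.}
Manning \cite{M} bounded by $O(d^2\log^2d\,\log(d^3/\eps))$ the number of Newton steps needed to find \emph{one} root. The first bound for all roots from a universal grid is in \cite{S1}. The comparison of Newton's method with the Newton flow, in terms of the distance to the critical values, goes back to Smale \cite{Sm}. Kim, Martens and Sutherland \cite{KMS} use it, together with a Voronoi decomposition around the critical points, to prove a bound resembling \eqref{Eq:Quadratic} for a path-lifting method. That method adapts its step size so as to stay near a flow line, which the plain Newton method cannot do.

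We take from \cite{HSS} the Blaschke model of an immediate basin, the identity $\sum\omega_j=1$ below, and the use of extremal length to hit channels. From \cite{S2} we take the idea that iteration steps consume area. From \cite{BLS} we take the idea that thin channels come in large numbers.

\medskip\noindent\emph{Notation.}
We fix $p\in\Pd$ and write $N=N_p$ and
\[
v=p/p',\qquad L=\log|p|,\qquad \Lambda=L-\tfrac12\log|v|=\tfrac12\log|pp'| .
\]
For $m\ge2$ let $\kappa_m=(m-\frac12)\log\frac m{m-1}$, and put $\kappa=\kappa_d$. With $x=1/(2m-1)$ we have $\kappa_m=1+x^2/3+x^4/5+\cdots$. Hence $\kappa_m$ decreases with $m$, and $1<\kappa_m<1+1/m^2$. The letters $c,C$ denote positive absolute constants that may change from line to line, and all constants implied by $O(\cdot)$ are absolute. Hyperbolic metrics have curvature $-1$. \emph{In Sections~\ref{Sec:Channels}--\ref{Sec:Simple} and in the appendix, all roots of $p$ are simple.}

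\medskip\noindent\emph{Overview of the arguments and structure of the paper.}
Along the Newton flow $\dot z=-v(z)$, the function $L$ decreases at unit speed. We measure lengths and areas in the flat metric $|d\log p|$. A Newton step far from the critical points decreases a corrected version of $L$ by at least $\kappa$. The region near the critical points has flat area $O(d)$, so it should have room for only $O(d)$ steps. This count loses powers of the hyperbolic step size $\tau$. We remove the loss by averaging over the channels of the basin: those that pass a given place with step size $\tau$ have total weight $O(e^{-\tau})$.

Section~\ref{Sec:Channels} introduces the weights, and Section~\ref{Sec:Start} shows that the grid hits enough channels. Section~\ref{Sec:Step} treats a single step, and Section~\ref{Sec:Orbit} contains the area estimate. We prove the theorems for simple roots in Section~\ref{Sec:Simple} and in general in Section~\ref{Sec:General}. A local computation is deferred to the appendix.

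\section{Channels and Their Weights}\label{Sec:Channels}

Fix a root $\alpha$ with immediate basin $U$. The domain $U$ is simply connected, and $N\colon U\to U$ is proper of some degree $k+1\le d$ \cite{Pr,HSS}. It contains no zero of $p'$, since these are poles of $N$. Let $\varphi\colon U\to\disk$ be a Riemann map with $\varphi(\alpha)=0$. Then $f=\varphi\circ N\circ\varphi^{-1}$ is a Blaschke product with $f(0)=f'(0)=0$, so $|f(w)|\le|w|^2$.

Write the hyperbolic metric of $U$ as $2|dz|/\eta(z)$ and its distance as $d_U$. Put
\[
h(z)=d_U(z,\alpha),\qquad \rho(z)=\frac{\eta(z)}{2|v(z)|}.
\]
Thus $\rho$ is the density of $|d\log p|$ with respect to the hyperbolic metric. By Koebe's theorems, $\eta/4\le\dist(\cdot,\partial U)\le\eta$, the function $\log\eta$ is $2$-Lipschitz for $d_U$, and
\begin{equation}\label{Eq:Koebe}
\frac{1-e^{-2t}}4\,\eta(z)\le|z-z'|\le\frac{e^{2t}-1}4\,\eta(z)\qquad\text{if }d_U(z,z')=t .
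\end{equation}

\begin{lemma}[Distortion in the basin]\label{Lem:Distortion}
\leavevmode
\begin{enumerate}
\item If $h(z)\ge1$, then $h(N(z))\le h(z)-\frac12$ and $|v(z)|\ge\frac17\max(\eta(z),\eta(N(z)))$.
\item On $\{h\ge1\}$ we have $\rho\le4$, and $L$, $\log|v|$ and $\log\rho$ have hyperbolic gradient $O(1)$.
\item The function $\Lambda_0=\Lambda-\frac12\log|\varphi|$ is $C$-Lipschitz for $d_U$ on all of $U$, and $\Lambda_0(\alpha)=\log|p'(\alpha)|+\frac12\log\eta(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inequality $|f(w)|\le|w|^2$ means $h(N(z))\le\log\cosh h(z)$, and this is at most $h(z)-\frac12$ if $h(z)\ge1$. Now apply \eqref{Eq:Koebe} to $z$ and $N(z)$, in both orders.

(2) The gradient of $L$ has size $\rho\le7/2$. By the Schwarz--Pick lemma, $|v'(z)|\le1+|N'(z)|\le1+\eta(N(z))/\eta(z)$. So by (1) the gradient of $\log|v|$ has size at most $7$. The bound for $\log\rho$ follows.

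(3) The function $\Lambda_0=\frac12\log|pp'/\varphi|$ is harmonic on $U$, with the stated value at $\alpha$. Its gradient is bounded on $\{h\ge1\}$ by (2). It is bounded on $\{h\le1\}$ by the maximum principle for the holomorphic function $\partial_w(\Lambda_0\circ\varphi^{-1})$.
\end{proof}

The map $f$ has $k\le d-1$ fixed points $\xi_1,\dots,\xi_k$ on the unit circle, with multipliers $\lambda_j>1$. They correspond to the channels of $U$ in the sense of \cite{HSS}, and we simply speak of the \emph{channel} $j$. Its \emph{weight} is $\omega_j=1/(\lambda_j-1)$, and its \emph{ray} is the geodesic $\gamma_j=\varphi^{-1}([0,\xi_j))$. The rational function $w/(w-f(w))$ vanishes at $\infty$ and has simple poles at the $\xi_j$ and no others. Therefore
\begin{equation}\label{Eq:PartialFractions}
\frac w{w-f(w)}=\sum_{j}\frac{\omega_j}{1-w\bar\xi_j},
\qquad\text{and }w=0\text{ gives}\qquad\sum_j\omega_j=1 .
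\end{equation}

\begin{definition}[Admissible channels]
A channel $j$ is admissible if $1/\omega_j\le1.01(d-1)$.
\end{definition}

Since $k\le d-1$, the admissible channels have total weight at least $1/101$. They satisfy $1/\omega_j\le2d$ and, by Bernoulli's inequality, $\lambda_j\le d^{1.01}$.

For a given channel $j$ we identify $U$ with the right half plane through $x=(1-w\bar\xi_j)/(1+w\bar\xi_j)$, where $w=\varphi(z)$. Then $\alpha$ becomes $1$, the ray $\gamma_j$ becomes $(0,1]$, and $h=\log(1/x)$ on it. The point $\xi_l$ becomes $iy_l$ with $y_l\in\R\cup\{\infty\}$ and $y_j=0$. The Newton map becomes
\begin{equation}\label{Eq:HalfPlane}
F(x)=x\left(1+\frac1{Q(x)}\right),\qquad Q(x)=\sum_l\omega_l\,\frac x{x-iy_l}+\frac{2x^2}{1-x^2},
\end{equation}
where a term with $y_l=\infty$ is zero. To see this, rotate so that $\xi_j=1$. Then
\[
\frac x{F(x)-x}=\frac{1-w^2}{2w}\cdot\frac w{w-f(w)}-\frac{1-w}2 ,
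\]
and inserting \eqref{Eq:PartialFractions} gives \eqref{Eq:HalfPlane}.

\section{Good Starting Points}\label{Sec:Start}

Let $r_0=1+\sqrt2$ and $V=\{z\colon r_0\sqrt{1-1/d}<|z|<r_0\}$. All $z\in V$ have $|z|>1.7$.

\begin{definition}[The grid]\label{Def:Grid}
For integers $s\ge1$ and $P\ge2$, a grid $\mathcal S(s,P)$ consists of $P$ equidistant points on each of the circles of radii $r_\nu=r_0(1-1/d)^{(\nu-1/2)/2s}$, $\nu=1,\dots,s$. The grid of \cite{S2} is
\[
\Sd=\mathcal S\bigl(\lceil0.4\log d\rceil,\ \lceil8.33\,d\log d\rceil\bigr).
\]
\end{definition}

We recall from \cite{HSS} how $N$ acts outside of $\disk$. For $|z|\ge1$ the set $\{1/(z-a)\colon a\in\disk\}$ is convex, so it contains $p'(z)/(d\,p(z))$. Hence
\begin{equation}\label{Eq:Outside}
N(z)=(1-1/d)\,z+\beta/d\qquad\text{for some }\beta=\beta(z)\in\disk .
\end{equation}
In particular $N(\partial\disk)\subset\disk$. By the argument principle, every point of $\{|z|>1\}$ has exactly one preimage in this set. This defines a holomorphic inverse branch $N^{-1}$ there. Moreover,
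\begin{equation}\label{Eq:LeaveV}
1<|z|\le r_0\quad\text{implies}\quad|N(z)|<r_0-\sqrt2/d\le r_0\sqrt{1-1/d}.
\end{equation}

\begin{proposition}[Cores of channels]\label{Prop:Cores}
Every admissible channel $j$ has a \emph{core} $B_j\subset U\cap V$ with the following properties.
\begin{enumerate}
\item Every $z_0\in B_j$ has $d_U(z_0,N(z_0))=O(\log d)$ and $d_U(z_0,\gamma_j)=O(\log d)$.
\item If $\log\lambda_j<1.98\,s\arsinh\frac P{4\pi sd}$, then $B_j$ meets $\mathcal S(s,P)$. In particular, $B_j$ meets $\Sd$.
\item The cores are disjoint. Each covers a proportion at least $c/(d\log d)$ of the area of $V$ in the metric $|dz|/|z|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tau=\log\lambda_j\le1.01\log d$. The linearizing map $\Psi(u)=\lim F^{\circ n}(\lambda_j^{-n}u)$ sends the right half plane into itself. Hence $t\mapsto\Psi(e^t)$ defines a holomorphic map $\Phi\colon\{|\Im t|<\pi/2\}\to U$ with $\Phi(t+\tau)=N(\Phi(t))$, and $\Phi$ is injective where $\Re t$ is very negative. On the substrip $\Sigma=\{|\Im t|<0.99\pi/2\}$ the Schwarz--Pick lemma gives
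\begin{equation}\label{Eq:StepSize}
d_U(\Phi(t),\Phi(t+\tau))\le\tau/\cos(0.99\pi/2)\le64\tau .
\end{equation}
Uniformly on $\Sigma$ we have $\Phi(t)\to\alpha$ as $\Re t\to+\infty$, and $\varphi(\Phi(t))\to\xi_j$ as $\Re t\to-\infty$. In the second case also $\Phi(t)\to\infty$. Indeed, a finite limit point would lie on $\partial U$, and it would be a zero of $v$ by \eqref{Eq:Koebe} and \eqref{Eq:StepSize}; but roots do not lie on $\partial U$.

Let $W$ be the component of $\{t\in\Sigma\colon|\Phi(t)|>1\}$ that contains the left end of $\Sigma$, and set $B_j=\Phi(W)\cap V$. By the identity theorem, $\Phi(t-\tau)=N^{-1}(\Phi(t))$ on $W$. It follows that $W-\tau\subset W$ and that $\Phi$ is injective on $W$. It also follows that $\varphi((N^{-1})^{\circ n}(z))\to\xi_j$ for $z\in B_j$, so the cores are disjoint.

\smallskip
(1) The first bound is \eqref{Eq:StepSize}. For the second we may assume $h(z_0)\ge1$. Let $z_0=\Phi(t)$ and $w_n=\varphi(\Phi(t-n\tau))$. Lemma~\ref{Lem:Distortion}(1) gives $1-|w_n|\le2e^{-n/2}(1-|w_0|)$, and \eqref{Eq:StepSize} gives $|w_n-w_{n+1}|\le e^{32\tau}(1-|w_n|)$. Summing over $n$, we get $|w_0-\xi_j|\le Ce^{32\tau}(1-|w_0|)$. So the hyperbolic distance from $w_0$ to $|w_0|\xi_j$ is $O(\log d)$.

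\smallskip
(3) By \eqref{Eq:LeaveV}, no two points of $W\cap\Phi^{-1}(V)$ differ by a multiple of $\tau$. This set therefore meets each horizontal line in measure at most $\tau$. Suppose that in some conformal metric on $V$, the $\Phi$-image of each of these intersections has length at least $\ell$. Apply the Cauchy--Schwarz inequality on each line and integrate over $\Im t$. This gives
\begin{equation}\label{Eq:LengthArea}
\operatorname{area}(B_j)\ge0.99\,\pi\ell^2/\tau .
\end{equation}
The image of each horizontal line crosses $V$ before the line leaves $W$. For the metric $|dz|/|z|$ we can thus take $\ell=\frac12\log\frac d{d-1}>\frac1{2d}$, while $V$ has area $2\pi\ell$. This proves (3).

\smallskip
(2) Suppose that $B_j$ misses the grid, and fix $\nu$. The set $\{t\in W\colon|\Phi(t)|=r_\nu\}$ is closed in $\Sigma$ and separates the two ends of $\Sigma$. Since $\Sigma$ is simply connected, one of its components already separates them (the Phragm\'en--Brouwer property). This component meets every horizontal line, and $\Phi$ maps it into a single gap between adjacent grid points.

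In the coordinate $\log z$, the gap is a vertical segment of length $2\pi/P$. Consider the ellipse that has the endpoints of the gap as foci and has semi-minor axis $1/(4sd)$. The exponential map embeds its interior in $V$, and the images for different $\nu$ are disjoint. Use elliptic coordinates in which the gap is $\{\mu=0\}$ and the ellipse is $\{\mu=\mu_0\}$; then $\sinh\mu_0=P/(4\pi sd)$. In the metric with density $|\nabla\mu|$, the interior of the ellipse has area $2\pi\mu_0$. The image of each horizontal line runs from the ellipse to the gap and back to the ellipse while the line stays in $W$. This contributes length at least $2\mu_0$.

Using all $s$ ellipses in \eqref{Eq:LengthArea}, we find $2\pi s\mu_0\ge0.99\pi(2s\mu_0)^2/\tau$, that is, $\tau\ge1.98\,s\mu_0$. This proves the first claim. Finally, $s\arsinh(a/s)$ increases with $s$ for $a>0$. So for $\Sd$ we have
\[
1.98\,s\mu_0\ge1.98\cdot0.4\,\arsinh\Bigl(\frac{8.33}{1.6\pi}\Bigr)\log d>1.012\log d>\tau .\qedhere
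\]
\end{proof}

\section{Progress per Iteration Step}\label{Sec:Step}

The \emph{flat metric} $|d\log p|=|dz|/|v(z)|$ lives on the complement of the roots. It is locally Euclidean, except that a zero of $p'$ of multiplicity $\mu$ is a cone point of angle $2\pi(\mu+1)$. We call these zeros critical points, and we let $R(z)$ be the flat distance from $z$ to the nearest one. The set $\mathcal C=\{L(z)\colon p'(z)=0\}$ of \emph{critical levels} has at most $d-1$ elements. Since $L$ is $1$-Lipschitz for the flat metric,
\begin{equation}\label{Eq:Levels}
R(z)\ge\dist(L(z),\mathcal C).
\end{equation}

The solution $Z$ of $p(Z(\zeta))=e^\zeta p(z)$ with $Z(0)=z$ is a local isometry, and it continues analytically until it runs into a critical point. So $Z$ is holomorphic for $|\zeta|<R(z)$, and it maps some radius of this disk to a straight segment that ends at a critical point. The set $\{R\le t\}$ is therefore covered by straight segments of length at most $t$ that start at critical points. Hence
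\begin{equation}\label{Eq:FlatArea}
\text{the flat area of }\{R\le t\}\text{ is at most }\sum\pi(\mu+1)t^2\le2\pi d\,t^2 .
\end{equation}

The following lemma is proved in the appendix. The term $-\frac12\log|v|$ in $\Lambda$ is there to cancel an error of order $1/R$.

\begin{lemma}[One step far from the critical points]\label{Lem:OneStep}
There are absolute constants $K\ge1$ and $C_0$ such that the following holds whenever $p(z)\ne0$ and $R(z)\ge K$.
\begin{enumerate}
\item $L(N(z))\le L(z)-\frac12$, and some path from $z$ to $N(z)$ stays in $\{L\le L(z)\}$.
\item $\Lambda(N(z))\le\Lambda(z)-\kappa+C_0/R(z)^2$.
\end{enumerate}
\end{lemma}

Because there are few critical levels, the remaining error can be absorbed.

\begin{proposition}[Lyapunov function]\label{Prop:Lyapunov}
There is a $C$-Lipschitz function $G\colon\R\to[0,Cd]$ such that $\Xi=\Lambda+G\circ L$ satisfies
\[
\Xi(N(z))\le\Xi(z)-\kappa\qquad\text{whenever }R(z)\ge K .
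\]
\end{proposition}

\begin{proof}
Let $g(t)=1/(1+\dist(t,\mathcal C)^2)$ and $G(t)=8C_0\int_{-\infty}^tg$. We have $g\le1$ and $\int_\R g\le\pi d$. Also $g(t')\ge g(t)/2$ if $|t-t'|\le\frac12$. For $R(z)\ge K$, Lemma~\ref{Lem:OneStep}(1) and \eqref{Eq:Levels} give
\[
G(L(z))-G(L(N(z)))\ge2C_0\,g(L(z))\ge\frac{2C_0}{1+R(z)^2}\ge\frac{C_0}{R(z)^2}.
\]
Now use Lemma~\ref{Lem:OneStep}(2).
\end{proof}

The next lemma takes the place of the worst-case stopping criterion in \cite{S1,S2}. Within $U$, a small value of $p$ forces proximity to the correct root.

\begin{lemma}[Stopping criterion]\label{Lem:Stopping}
Every $z\in U$ satisfies $|z-\alpha|\le C|p(z)|^{1/d}$.
\end{lemma}

\begin{proof}
Let $z\ne\alpha$. Choose $t\in[L(z),L(z)+2Kd]$ with $\dist(t,\mathcal C)\ge K$, and let $D$ be the component of the compact set $\{L\le t\}$ that contains $z$. By \eqref{Eq:Levels} and Lemma~\ref{Lem:OneStep}(1), $N(\partial D)\subset D$.

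Join $z$ to $N(z)$ by a path in $U$. Its forward images form a curve $\Gamma\colon[0,\infty)\to U$ with $\Gamma(u+1)=N(\Gamma(u))$ that converges to $\alpha$. If $\alpha\notin D$, there is a last $u$ with $\Gamma(u)\in D$. Then $\Gamma(u)\in\partial D$, so $\Gamma(u+1)\in D$, a contradiction. Hence $\alpha\in D$.

Since $p$ is monic, $D$ has logarithmic capacity at most $e^{t/d}$. The diameter of a continuum is at most four times its capacity \cite[Chapter~5]{Ra}. Thus $|z-\alpha|\le4e^{2K}|p(z)|^{1/d}$.
\end{proof}

\section{Area Along an Orbit}\label{Sec:Orbit}

We replace Newton orbits by pseudo-orbits that lie exactly on the rays $\gamma_j$. The total hyperbolic error will be $O(d)$, which we can afford.

Fix an admissible channel $j$ and use the coordinate of \eqref{Eq:HalfPlane}. For $x>0$ put
\[
\omega(x)=\sum_{|y_l|\le x}\omega_l,\qquad
E(x)=\sum_{l\ne j}\omega_l\min\left(\frac{|y_l|}x,\frac x{|y_l|}\right)+3x^2 .
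\]
The function $\omega(x)$ is non-decreasing, with values in $[\omega_j,1]$. For $0<x\le\frac12$, a termwise comparison gives $|Q(x)-\omega(x)|\le E(x)$ and $\Re Q(x)\ge\omega(x)/2$. The hyperbolic distance between $a$ and $b$ in the right half plane is at most $|a-b|/\sqrt{\Re a\,\Re b}$, and the self-map $q\mapsto x(1+1/q)$ does not increase it. Therefore
\begin{equation}\label{Eq:Jump}
d_U\Bigl(F(x),\,x\bigl(1+1/\omega(x)\bigr)\Bigr)\le2E(x)/\omega(x)\qquad(0<x\le\tfrac12).
\end{equation}

\begin{definition}[Pseudo-orbits]
Given $x_0\in(0,1]$, let $x_{n+1}=x_n(1+1/\omega(x_n))$ for $n\ge0$, and let $n_*$ be the least $n$ with $x_n\ge e^{-10}\lambda_j^{-2}$. The points $a_0,\dots,a_{n_*}\in\gamma_j$ with coordinates $x_0,\dots,x_{n_*}$ form a pseudo-orbit. Its steps are the indices $n<n_*$. A step is \emph{regular} if
\[
\omega(8x_{n+1}/\omega_j)\le2\omega(x_n).
\]
\end{definition}

Let $I_n$ be the segment $[x_n,x_{n+1}]$. Its hyperbolic length $\tau_n=\log(1+1/\omega(x_n))$ lies in $[\log2,\log\lambda_j]$ and does not increase with $n$. For every step $n$ we have $x_{n+1}<e^{-10}\omega_j$ and $I_n\cup I_{n+1}\subset\{h\ge10\}$. At the end of the pseudo-orbit, $h(a_{n_*})=O(\log d)$. We write $e_n=d_U(N(a_n),a_{n+1})$.

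\begin{lemma}[Accuracy of pseudo-orbits]\label{Lem:Pseudo}
\leavevmode
\begin{enumerate}
\item $\sum_{n<n_*}e_n\le20d$.
\item There are $O(\log^2d)$ irregular steps.
\item If $n$ is regular, then $e_n\le8$, and $N(I_n)$ lies within hyperbolic distance $9$ of $I_n\cup I_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $x_{n+1}\ge2x_n$, we have $\sum_n\min(y/x_n,x_n/y)\le4$ for every $y>0$. Hence $\sum_{n<n_*}E(x_n)\le5$, and \eqref{Eq:Jump} gives $\sum e_n\le10/\omega_j\le20d$.

(2) Let $J=4+\lceil\log_2(1/\omega_j)\rceil$. Then $x_{n+J}\ge8x_{n+1}/\omega_j$, so an irregular $n$ has $\omega(x_{n+J})>2\omega(x_n)$. This happens at most $\log_2(1/\omega_j)$ times in each residue class modulo $J$.

(3) Let $x\in I_n$. Splitting the sum in $E(x)$ at $|y_l|=x/\omega_j$, we get
\[
E(x)\le\omega(x/\omega_j)+\omega_j+3x^2\le4\omega(x_n).
\]
So the right side of \eqref{Eq:Jump} is at most $8$. Moreover $\omega(x_{n+1})\le2\omega(x_n)$, which gives $x_n\le x(1+1/\omega(x))\le2x_{n+2}$.
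\end{proof}

A step need not consume much flat area, because $\rho$ may be tiny along $I_n$. In that case, however, $|v|$ grows, and this decreases $\Xi$. Call a regular step $n$ \emph{thin} if $\rho<\theta/\tau_n$ on all of $I_n$. The absolute constant $\theta\in(0,1)$ is fixed by the next lemma.

\begin{lemma}[Thin steps]\label{Lem:Thin}
For sufficiently small $\theta$ the following holds.
\begin{enumerate}
\item If $n$ is thin, then $R(a_{n+1})\le K+1$.
\item If the steps $n,\dots,n'-1$ are all thin, then $\Xi(a_{n'})\le\Xi(a_n)-2(n'-n)+C\tau_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof the constants $C$ do not depend on $\theta$.

(1) The segment $I_n$ has flat length at most $\theta$. The hyperbolic geodesic from $a_{n+1}$ to $N(a_n)$ has length at most $8$, so $\rho\le C\theta$ on it by Lemma~\ref{Lem:Distortion}(2). Hence $|L(N(a_n))-L(a_n)|\le C\theta<\frac12$. Lemma~\ref{Lem:OneStep}(1) now forces $R(a_n)<K$, and so $R(a_{n+1})\le K+1$.

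(2) Let $M_n=\max_{I_n}\eta$, so that $I_n$ has Euclidean length at most $\tau_nM_n/2$. For regular $n$, Lemma~\ref{Lem:Pseudo}(3) and \eqref{Eq:Koebe} give
\[
|v(z)|=|z-N(z)|\le C\tau_n\max(M_n,M_{n+1})\qquad(z\in I_n).
\]
Apply this at a point where $\eta(z)=M_n$. If $n$ is thin, we obtain $\max(M_n,M_{n+1})\ge M_n/(C\theta)$. So $M_{n+1}\ge e^6M_n$ for small $\theta$, and along the run $M_{n'}\ge e^{6(n'-n)}M_n$.

At the start of the run, \eqref{Eq:Koebe} gives $\log|v(a_n)|\le\log M_n+2(\tau_n+8)$. At its end, Lemma~\ref{Lem:Distortion}(1) gives $\log|v(a_{n'})|\ge\log M_{n'}-2\tau_{n'}-\log7$. Hence $-\frac12\log|v|$ decreases along the run by at least $3(n'-n)-C\tau_n$. Meanwhile $L+G\circ L$ changes by at most $C\theta\le1$ in each thin step.
\end{proof}

\begin{definition}[Cost]
A step $n$ is \emph{costly} if it is regular, not thin, and $R(a_n)\le K+1$. The \emph{cost} of a pseudo-orbit is the sum of $\tau_n$ over its costly steps.
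\end{definition}

We can now let the channels compete for the area near the critical points.

\begin{proposition}[Average cost]\label{Prop:Area}
There is an absolute constant $C_1$ such that, for any choice of one pseudo-orbit on each admissible ray $\gamma_j$, the costs satisfy
\[
\sum_j\omega_j\operatorname{cost}_j\le C_1d .
\]
\end{proposition}

\begin{proof}
Fix an integer $T\ge1$. Let $\mathcal A_T$ be the set of pairs $(j,n)$ such that $n$ is a costly step on $\gamma_j$ with $\lceil\tau_n\rceil=T$. For each such pair choose a point of $I_n$ where $\rho\ge\theta/\tau_n$, and let $D_{j,n}$ be the hyperbolic disk of radius $1$ around it. By Lemma~\ref{Lem:Distortion}(2), this disk has flat area at least $c/T^2$, and on it $R\le K+1+4(T+1)\le CT$.

We claim that for every $z\in U$,
\begin{equation}\label{Eq:Overlap}
\sum_{(j,n)\in\mathcal A_T,\ z\in D_{j,n}}\omega_j\le Ce^{-T}.
\end{equation}
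Each channel occurs at most four times in this sum, because the $I_n$ are consecutive segments of a geodesic and have length at least $\log2$. Fix one pair $(j,n)$ that occurs, and work in the coordinate of the channel $j$. If the channel $l$ occurs as well, then $\gamma_l$ passes within distance $2$ of $I_n$. It thus contains a point with $|x|\le e^2x_{n+1}<1$. On the other hand, $\gamma_l$ joins $1$ to $iy_l$, so it stays in the hyperbolically convex set $\{|x|\ge\min(1,|y_l|)\}$. Hence $|y_l|\le8x_{n+1}$. Since $n$ is regular, all channels that occur have total weight at most
\[
\omega(8x_{n+1})\le2\omega(x_n)=\frac2{e^{\tau_n}-1}\le Ce^{-T}.
\]
This proves \eqref{Eq:Overlap}.

Integrate \eqref{Eq:Overlap} over $U\cap\{R\le CT\}$ with respect to flat area, and use \eqref{Eq:FlatArea}. We get
\[
\frac c{T^2}\sum_{(j,n)\in\mathcal A_T}\omega_j\le Ce^{-T}\cdot d\,T^2 .
\]
Therefore $\sum_j\omega_j\operatorname{cost}_j\le Cd\sum_{T\ge1}T^5e^{-T}$.
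\end{proof}

Call an admissible channel \emph{fast} if every pseudo-orbit on its ray has cost at most $202\,C_1d$.

\begin{corollary}[Fast channels]\label{Cor:Fast}
The fast channels have total weight at least $1/202$. Every pseudo-orbit in a fast channel satisfies
\[
\Lambda_0(a_n)\le\Lambda_0(a_0)-\kappa n+Cd\qquad(0\le n\le n_*).
\]
\end{corollary}

\begin{proof}
In each admissible channel that is not fast, choose a pseudo-orbit of cost greater than $202\,C_1d$. Proposition~\ref{Prop:Area} shows that these channels have total weight at most $1/202$. The admissible channels have total weight at least $1/101$, so the first claim follows.

For the second claim we may assume $n_*\ge1$. Then all $a_n$ lie in $\{h\ge10\}$, where $\Xi$ has bounded gradient and $|\Xi-\Lambda_0|\le Cd$. It thus suffices to prove the inequality for $\Xi$. We sort the steps $m<n$ into three kinds.
\begin{itemize}
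\item If $m$ is irregular or costly, then $\Xi(a_{m+1})-\Xi(a_m)\le C\tau_m$, and this is at most $-\kappa+C'\tau_m$ for another absolute constant $C'$. The sum of these $\tau_m$ is $O(\log^3d)+O(d)=O(d)$.
\item If $m$ is regular and neither thin nor costly, then $R(a_m)>K$ and $e_m\le8$. Proposition~\ref{Prop:Lyapunov} gives $\Xi(a_{m+1})-\Xi(a_m)\le-\kappa+Ce_m$. The sum of the $e_m$ is $O(d)$.
\item The thin steps form maximal runs $m,\dots,m'-1$. By Lemma~\ref{Lem:Thin}(2), a run changes $\Xi$ by at most $-\kappa(m'-m)+C\tau_{m'}+C(\tau_m-\tau_{m'})$. The differences $\tau_m-\tau_{m'}$ add up to at most $\tau_0=O(\log d)$, by monotonicity. By Lemma~\ref{Lem:Thin}(1), either $m'=n$ or the step $m'$ is irregular or costly. So the $\tau_{m'}$ add up to $O(d)$.
\end{itemize}
Adding the three contributions proves the claim.
\end{proof}

\section{Polynomials with Simple Roots}\label{Sec:Simple}

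We now pass from pseudo-orbits to Newton orbits.

\begin{proposition}[Orbits in fast channels]\label{Prop:Orbits}
Let $z_0$ lie in the core of a fast channel. Then its orbit satisfies \eqref{Eq:Linear}. Moreover, there is an integer $n_1\ge0$ with
\begin{equation}\label{Eq:Endgame}
n_1\le\log\frac1{|p'(\alpha)|\sqrt{\delta_\alpha}}+Cd
\quad\text{and}\quad
|z_{n_1+l}-\alpha|\le32\cdot2^{-2^l}\ \text{ for all }l\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
(1) \emph{Following the pseudo-orbit.} There is another root in $\disk$, so $\eta(\alpha)\le8$. Since $|z_0-\alpha|>0.7$, \eqref{Eq:Koebe} gives $h(z_0)\ge0.1$. Also $|p(z_0)p'(z_0)|\le d\,16^d$. Hence $\Lambda_0(z_0)\le Cd$.

By Proposition~\ref{Prop:Cores}(1) we can start a pseudo-orbit at a point $a_0$ with $d_U(z_0,a_0)=O(\log d)$. The map $N$ does not increase $d_U$, so Lemma~\ref{Lem:Pseudo}(1) gives $d_U(z_n,a_n)=O(d)$ for $n\le n_*$. By Corollary~\ref{Cor:Fast} and Lemma~\ref{Lem:Distortion}(3),
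\[
\Lambda_0(z_n)\le Cd-\kappa n\qquad(0\le n\le n_*).
\]

(2) \emph{The final approach.} We have $h(z_n)\le h(z_{n_*})=O(d)$ for $n\ge n_*$. Therefore
\begin{equation}\label{Eq:AtRoot}
\Lambda_0(\alpha)\le Cd-\kappa n_*\qquad\text{and}\qquad\Lambda_0(z_n)\le Cd-\kappa n_*\quad(n\ge n_*).
\end{equation}
By Lemma~\ref{Lem:Distortion}(1) there is an $n_1$ with $0\le n_1-n_*\le Cd$ and $h(z_{n_1})\le1$. Then $|\varphi(z_{n_1})|<\frac12$, and so $|\varphi(z_{n_1+l})|\le2^{-2^l}$ for all $l\ge0$. With \eqref{Eq:Koebe}, this gives the second part of \eqref{Eq:Endgame}. It also gives $\frac12\log|\varphi(z_n)|\le Cd-2(n-n_*)$ for $n\ge n_*$. Since $\Lambda=\Lambda_0+\frac12\log|\varphi|$ and $\kappa<2$, we conclude that
\begin{equation}\label{Eq:LambdaOrbit}
\Lambda(z_n)\le Cd-\kappa n\qquad\text{for all }n\ge0 .
\end{equation}

(3) \emph{The linear rate.} We claim that $|v(z_n)|\le e^{Cd}|z_n-\alpha|$. Recall that $d_U(z_n,z_{n+1})\le d_U(z_0,z_1)=O(\log d)$. If $h(z_n)\ge1$, then \eqref{Eq:Koebe} gives $|v(z_n)|\le d^C\eta(z_n)$ and $|z_n-\alpha|\ge\eta(z_n)/5$. If $h(z_n)\le1$, then \eqref{Eq:Koebe} applied at $\alpha$ gives $|z_{n+1}-\alpha|\le e^2|z_n-\alpha|$. The claim follows in both cases.

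Combining the claim with Lemma~\ref{Lem:Stopping} and \eqref{Eq:LambdaOrbit}, we get
\[
\left(d-\tfrac12\right)\log|z_n-\alpha|\le L(z_n)-\tfrac12\log|v(z_n)|+Cd\le Cd-\kappa n .
\]
Since $\kappa=(d-\frac12)\log\frac d{d-1}$, this is \eqref{Eq:Linear}.

(4) \emph{The bound on $n_1$.} If $|z-\alpha|\le\delta_\alpha/4d$, then $(z-\alpha)p'(z)/p(z)=1+\sigma$ with $|\sigma|<\frac14$. Thus $|N(z)-\alpha|\le|z-\alpha|/3$. So this disk lies in $U$, and $\eta(\alpha)\ge\delta_\alpha/4d$. By \eqref{Eq:AtRoot} and Lemma~\ref{Lem:Distortion}(3),
\[
n_*\le\kappa n_*\le Cd-\log|p'(\alpha)|-\tfrac12\log\delta_\alpha .\qedhere
\]
\end{proof}

Note that \eqref{Eq:Endgame} implies the assertion about \eqref{Eq:Quadratic}.

\begin{proof}[Proof of Theorem~\ref{Thm:Main} when all roots are simple]
A fast channel exists by Corollary~\ref{Cor:Fast}. Its core meets $\Sd$ by Proposition~\ref{Prop:Cores}(2). Now apply Proposition~\ref{Prop:Orbits}.
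\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Random} when all roots are simple]
We follow the scheme of \cite{BLS}. Let $A$ be a large absolute constant and $s=\lceil\log(1+A\log^2d)\rceil$. Take a grid $\mathcal S(s,\lceil4\pi sd\rceil)$ together with $d$ independent random points in $V$, uniformly distributed for the metric $|dz|/|z|$. This set has the required size.

Fix a root. If it has a fast channel of weight at least $1/(A\log^2d)$, then $\log\lambda_j\le s$, and the grid meets the core by Proposition~\ref{Prop:Cores}(2). Otherwise it has at least $A\log^2d/202$ fast channels. By Proposition~\ref{Prop:Cores}(3), their cores cover a proportion at least $cA\log d/d$ of $V$. The probability that all random points miss them is at most $d^{-cA}\le d^{-2}$. Sum over the $d$ roots and apply Proposition~\ref{Prop:Orbits}.
\end{proof}

\begin{remark}
Step (3) of the proof of Proposition~\ref{Prop:Orbits} also shows that $|p(z_n)|\le e^{Cd-n}$. In this sense the orbit is never more than $O(d)$ steps behind the Newton flow.
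\end{remark}

\section{Multiple Roots, Averages, and Lower Bounds}\label{Sec:General}

The estimates above are uniform, so they pass to the limit when roots collide.

\begin{proof}[Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Random} in general]
Let $\alpha$ be a root of $p\in\Pd$. Choose polynomials $p_m\in\Pd$ with simple roots and $p_m\to p$, and roots $\alpha_m\to\alpha$ of $p_m$. Since $\Sd$ is finite, we may pass to a subsequence for which the same $z_0\in\Sd$ lies in the core of a fast channel of $\alpha_m$ for all $m$. Let $(z_{n,m})_n$ and $(z_n)_n$ be the orbits of $z_0$ for $p_m$ and for $p$. Then $z_{n,m}\to z_n$ as $m\to\infty$, as long as none of $z_0,\dots,z_{n-1}$ is a zero of $p'$.

Suppose that $z_n$ is the first zero of $p'$ on the orbit. If $p(z_n)\ne0$, then $z_{n+1,m}\to\infty$, which contradicts \eqref{Eq:Linear} for $p_m$. So $p(z_n)=0$. Lemma~\ref{Lem:Stopping} gives $|z_{n,m}-\alpha_m|\le C|p_m(z_{n,m})|^{1/d}\to0$. Hence $z_n=\alpha$, and the orbit stays at $\alpha$ from then on. In every case, \eqref{Eq:Linear} holds for $p$.

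If $\alpha$ is simple, then the orbit therefore meets no zero of $p'$. The quantities $p_m'(\alpha_m)$ and $\delta_{\alpha_m}$ converge to $p'(\alpha)\neq0$ and $\delta_\alpha>0$. So $n_1$ is constant along a further subsequence, and \eqref{Eq:Endgame} passes to the limit too.

For Theorem~\ref{Thm:Random}, the random set works for each $p_m$ with probability at least $1-1/d$. With at least this probability it works for infinitely many $m$, and then the same argument applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Main}]
The worst-case bound follows from \eqref{Eq:Linear}, because $(1-1/d)^n\le e^{-n/d}$.

If the roots have mutual distances at least $\delta$, then the disks of radius $\delta/2$ around them are disjoint. Comparing areas, we see that $\delta\sqrt d\le C$, and that the $l$-th nearest root to $\alpha$ is at distance at least $\delta(\sqrt{l+1}-1)/2\ge\delta\sqrt l/5$. Hence $|p'(\alpha)|\ge(c\,\delta\sqrt d)^{d-1}$, and \eqref{Eq:Quadratic} gives the second bound.

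For the averages, note that $\delta_\alpha\ge2^{-d}|p'(\alpha)|$. So \eqref{Eq:Quadratic} yields
\[
n_\alpha\le\tfrac32\log\frac1{|p'(\alpha)|}+Cd+\log_2|\log\eps| .
\]
If $a$ is uniform in $\disk$, then $\mathbb E|z-a|^{-1}\le2$ for all $z$. For independent uniform roots $\alpha_1,\dots,\alpha_d$, it follows that $\mathbb E|p'(\alpha_l)|^{-1}\le2^{d-1}$. Jensen's inequality gives the bound on the expectation. Markov's inequality and a union bound give the statement with probability $1-e^{-d}$.

If the coefficients are uniform, then the roots have a density on $\disk^d$ proportional to the Jacobian $\Delta=\prod_{l<m}|\alpha_l-\alpha_m|^2=\prod_l|p'(\alpha_l)|$. Expanding the Vandermonde determinant and using the orthogonality of the monomials, we find $\int_{\disk^d}\Delta=d!\prod_{l=1}^d(\pi/l)=\pi^d$. Hence $\mathbb E(1/\Delta)=1$, and $\mathbb E\log(1/\Delta)\le0$ by Jensen's inequality.
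\end{proof}

The lower bounds are elementary. They quantify the observation in \cite{S2,BAS} that orbits move slowly outside a disk containing all roots.

\begin{proposition}[Lower bounds]\label{Prop:Lower}
Suppose that all roots of $p$ lie in $\{|z|<b\}$ and that $|z_0|\ge1.7$. If $z_n$ is $\eps$-close to a root, then
\[
n\ge\log\left(\frac{1.7+b}{2b+\eps}\right)\Big/\log\frac d{d-1}.
\]
\end{proposition}

\begin{proof}
Rescaling \eqref{Eq:Outside}, we get $|N(z)|+b\ge(1-1/d)(|z|+b)$ for $|z|\ge b$. Apply this until the orbit first enters $\{|z|<b+\eps\}$.
\end{proof}

We draw three consequences for starting points in $V$, using $\log\frac d{d-1}\le\frac1{d-1}$.
\begin{itemize}
\item With $b=1$ and $\eps\le\frac12$, every root of every $p\in\Pd$ needs at least $(d-1)/14$ iterations. So the term $O(d^2)$ in the average complexity is necessary.
\item With $b=\eps$, there are polynomials with simple roots for which every root needs at least $\log\frac1{2\eps}\big/\log\frac d{d-1}$ iterations. This is within $O(d)$ of the upper bound given by \eqref{Eq:Linear}.
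\item If $\eps\le b=\delta\sqrt d\le1$, we can place $d$ roots on a square lattice of mesh $\delta$ inside $\{|z|<b\}$. Each of them then needs at least $(d-1)\log(1/2\delta\sqrt d)$ iterations.
\end{itemize}

\appendix
\section{One Newton Step Far from the Critical Points}

\begin{proof}[Proof of Lemma~\ref{Lem:OneStep}]
Let $R=R(z)$. Recall that $Z$ is holomorphic for $|\zeta|<R$, with $Z(0)=z$ and $p(Z(\zeta))=e^\zeta p(z)$; thus $Z'=v\circ Z$. Consider
\[
\psi(t)=\log\frac{p(z-tv(z))}{p(z)},\qquad\psi(0)=0,\qquad\psi'(t)=-\frac{v(z)}{v(z-tv(z))}.
\]
If $\psi$ is holomorphic along $[0,1]$ with $\Re\psi'\le-\frac12$ there, then part (1) of the lemma holds, and
\begin{equation}\label{Eq:DeltaLambda}
\Lambda(N(z))-\Lambda(z)=\Re\psi(1)+\tfrac12\log|\psi'(1)| .
\end{equation}
We first fix an absolute constant $B\ge2$ that is large enough for Case~2, and then choose $K\ge8B$ large enough for Case~1.

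\smallskip
\emph{Case 1: $Z$ is injective for $|\zeta|<R/B$.} The points $Z(2\pi il)$ with $l\in\Z$ and $2\pi|l|<R/B$ are distinct preimages of $p(z)$. Hence $R\le\pi B(d+1)$, and so $\kappa=1+O(R^{-2})$.

By the Koebe $1/4$-theorem, $\psi(t)=Z^{-1}(z-tv(z))$ is holomorphic for $|t|<R/4B$, and $|\psi|<R/B$ there. For $t\in[0,1]$, Cauchy's estimates give
\[
\psi(t)=-t+b_2t^2+O(R^{-2}),\qquad\psi'(t)=-1+2b_2t+O(R^{-2}),\qquad b_2=O(1/R).
\]
So $\Re\psi'\le-\frac12$ if $K$ is large. In \eqref{Eq:DeltaLambda} the terms with $b_2$ cancel, leaving $-1+O(R^{-2})=-\kappa+O(R^{-2})$.

\smallskip
\emph{Case 2: $Z(\zeta_1)=Z(\zeta_2)$ for two distinct points with $|\zeta_1|,|\zeta_2|<R/B$.} Then $\zeta_2-\zeta_1=2\pi il$ for an integer $l$, and we may assume $0<\pi l<R/B$. Since $p$ is locally injective at $Z(\zeta_1)$, we have $Z(\zeta+2\pi il)=Z(\zeta)$ near $\zeta_1$, and hence wherever both sides are defined. So $Z$ extends periodically to the strip $|\Re\zeta|<R/2$. By the same argument, two points of the strip have the same image only if they differ by a period. Let $2\pi im$, with $1\le m\le l$, generate the group of periods. Then
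\[
Z(\zeta)=H(e^{\zeta/m}),\qquad p(H(u))=p(z)u^m,
\]
where $H$ is univalent on $\{1/Y<|u|<Y\}$ and $Y=e^{R/2m}>e^{\pi B/2}$. By the argument principle, the Jordan curve $H(\partial\disk)$ is positively oriented and encloses exactly $m$ roots. In particular $m\le d$. In the rest of the proof, the constants in $O(\cdot)$ do not depend on $B$.

\smallskip
\emph{Case 2a: $m=1$.} Here $p/p(z)$ maps the interior of the curve conformally onto $\disk$. So $H$ extends to a univalent map on $\{|u|<Y\}$. By Koebe's distortion theorem, $H'(u)=H'(1)(1+O(1/Y))$ for $|u|\le2$. Therefore $N(z)=H(1)-H'(1)=H(u_*)$ for some $u_*=O(1/Y)$. Part (1) holds with the path $H([1,u_*])$. Since $p'(H(u))=p(z)/H'(u)$, we get
\[
\Lambda(N(z))-\Lambda(z)=\tfrac12\log|u_*|+O(1/Y)\le-2\le-\kappa .
\]

\emph{Case 2b: $m\ge2$.} Let $a$ be one of the enclosed roots. The map $H$ omits $a$. By the Koebe $1/4$-theorem on the disk of radius $|u|/2$ around $u$, the function $q(u)=uH'(u)/(H(u)-a)$ satisfies $|q|\le8$ for $2/Y\le|u|\le Y/2$. Its constant Laurent coefficient is the winding number $1$. Estimating the other coefficients and integrating, we find for $\frac18\le|u|\le8$ that
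\[
q(u)=1+O(1/Y),\qquad H(u)-a=(z-a)\,u\,(1+O(1/Y)).
\]
In particular $mv(z)=H'(1)=(z-a)(1+O(1/Y))$. For $|\sigma|<\frac23$, Rouch\'e's theorem shows that the equation $H(u)=z-\sigma mv(z)$ has a unique solution with $|u-1|<\frac78$. This solution satisfies
\[
\log u=\log(1-\sigma)+\chi(\sigma),\qquad\chi\text{ holomorphic},\quad\chi=O(1/Y).
\]
Hence $\psi(t)=m\log(1-t/m)+m\chi(t/m)$. From $\psi(0)=0$ and $\psi'(0)=-1$ we get $\chi(0)=\chi'(0)=0$. For $|\sigma|\le\frac12$, Cauchy's estimates give
\[
\chi(\sigma)=c_2\sigma^2+O(|\sigma|^3/Y),\qquad\chi'(\sigma)=2c_2\sigma+O(|\sigma|^2/Y),\qquad c_2=O(1/Y).
\]
So $\Re\psi'\le-1+O(1/Y)\le-\frac12$ on $[0,1]$, and
\begin{align*}
\Re\psi(1)&=-m\log\frac m{m-1}+\frac{\Re c_2}m+O\Bigl(\frac1{Ym^2}\Bigr),\\
\log|\psi'(1)|&=\log\frac m{m-1}-\frac{2\Re c_2}m+O\Bigl(\frac1{Ym^2}\Bigr).
\end{align*}
Thus \eqref{Eq:DeltaLambda} equals $-\kappa_m+O(1/Ym^2)$. Finally, $\kappa_m\ge\kappa$, and
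\[
\frac1{Ym^2}=\frac1{R^2}\Bigl(\frac Rm\Bigr)^2e^{-R/2m}=O(R^{-2}).\qedhere
\]
\end{proof}

\end{document}
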